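\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\newtheorem{assump}[theor]{Assumption}
\newtheorem{observation}[theor]{Observation}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfm}{\mathfrak{m}}
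\newcommand{\mfp}{\mathfrak{p}}

\title{Infinite primitive binary permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a primitive binary permutation group which has a nontrivial abelian normal subgroup and satisfies the descending chain condition on pointwise stabilizers. We prove that $G$ is cyclic of prime order or the affine orthogonal group of a finite-dimensional anisotropic quadratic form over a field. The affine case of Cherlin's conjecture, known for finite groups, also holds for irreducible linear groups over every field. The proof is elementary, and the chain condition cannot be dropped. We then classify, without assuming an abelian normal subgroup, the primitive binary Lie groups and the definably primitive binary groups in o-minimal expansions of real closed fields.
\end{abstract}

\maketitle

\section{Introduction}

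\noindent
This article concerns the classification of primitive binary permutation groups when the permuted set is allowed to be infinite. Accounts of the finite theory, and of its origin in Lachlan's work on homogeneous structures, can be found in \cite{Che00} and in the first chapter of \cite{GLS}.

Let $G$ be a group of permutations of a set $X$. Tuples $(a_1,\dots,a_m)$ and $(b_1,\dots,b_m)$ from $X$ are {\em $2$-equivalent} if for all $i$ and $j$ some element of $G$ maps $(a_i,a_j)$ to $(b_i,b_j)$. The group is {\em binary} if $2$-equivalent tuples always lie in the same $G$-orbit. In other words, if each $G$-orbit on $X^2$ is made into a relation, then every isomorphism between finite substructures extends to an element of $G$. A transitive group is {\em primitive} if it preserves no equivalence relation except equality and $X^2$. (We assume $|X|>1$.)

Cherlin \cite{Che00} conjectured that a finite primitive binary group is a symmetric group in its natural action, a cyclic group of prime order, or an {\em affine orthogonal group} $V\rtimes \Or(V,Q)$, where $Q$ is a nondegenerate anisotropic quadratic form. He proved this for groups with a nontrivial abelian normal subgroup \cite{Che16}. Wiscons \cite{Wis} reduced the rest to almost simple groups, and Gill, Liebeck and Spiga \cite{GLS} completed the proof. Later work, such as \cite{GG, dVG}, deals with finite imprimitive groups.

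Affine orthogonal groups are binary over every field. Over a finite field they have dimension at most two, but over $\mathbb{Q}$ or $\RR$ they exist in all dimensions. This raises the problem of whether they remain the only affine examples when the group is infinite. To our knowledge it has been open even for subgroups of $\mathrm{AGL}_n(\mathbb{Q})$. Some finiteness condition is needed (Example~\ref{hilbert}). We say that $G$ satisfies the {\em chain condition} if it has no infinite strictly descending chain of pointwise stabilizers of subsets of $X$. This holds for finite groups, for groups of affine maps of a finite-dimensional space, and for permutation groups definable in stable or o-minimal structures. The main result is:

\begin{theor}\label{main}
Suppose that $G$ is primitive and binary, satisfies the chain condition, and has a nontrivial abelian normal subgroup. Then $G$ is cyclic of prime order, or $G$ is $V\rtimes\Or(V,Q)$ acting on $V$, where $Q$ is a nondegenerate anisotropic quadratic form on a finite-dimensional vector space $V$ over some field.
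\end{theor}

\noindent
It follows from the next statement, where primitivity is weakened to irreducibility.

\begin{theor}\label{linear}
Let $V$ be a vector space over a field $K$ and let $H$ be a nontrivial irreducible subgroup of $\GL(V)$. Suppose that $V\rtimes H$ satisfies the chain condition, as it does when $\dim_K V<\infty$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $V\rtimes H$ is binary.
\item[(b)] The action of $K$ on $V$ extends to a field $L\supseteq K$, with $\dim_L V<\infty$, so that $H=\Or(V,Q)$ for a nondegenerate anisotropic quadratic form $Q:V\to L$.
\end{itemize}
\end{theor}

\noindent
There is no restriction on the characteristic, and $H$ need not be algebraic or closed. For finite groups we obtain a short proof of the theorem of \cite{Che16} which uses nothing about finite simple groups.

Hyperbolic space shows that there are infinite primitive binary groups with no nontrivial abelian normal subgroup. For Lie groups we can find all of them. Call a transitive action of a Lie group on a connected manifold {\em infinitesimally primitive} if it preserves no foliation of intermediate dimension. This is Lie's notion of primitivity, and it is weaker than the one above.

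\begin{theor}\label{lie}
Let a Lie group $G$ act faithfully, transitively and infinitesimally primitively on a connected manifold $X$ of dimension $n\geq 1$. Then $G$ is binary if and only if, up to isomorphism,
\begin{itemize}
\item[(a)] $X$ is the $n$-dimensional Euclidean space, sphere or hyperbolic space and $G$ is its full isometry group, or
\item[(b)] $G$ is the line or the circle acting regularly on itself.
\end{itemize}
\end{theor}

\noindent
The closest earlier results characterize these three geometries among metric spaces in which isometries between subsets extend to the whole space. They are due to Birkhoff \cite{Bir}, and to Wang, Tits and Freudenthal \cite{Wang, Tits} (see the account in \cite{Nie}); a recent extension is \cite{LP}. In that setting the orbit of a pair is determined by a distance. In Theorem~\ref{lie} no metric is given, the point stabilizer may be noncompact, and the orbits on pairs may be asymmetric and depend on many parameters.

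Our last result concerns the setting of Macpherson, Mosley and Tent \cite{MMT}. There a definable transitive group is called {\em definably primitive} if it preserves no nontrivial definable equivalence relation.

\begin{theor}\label{omin}
Let $G$ be an infinite definably primitive permutation group, definable in an o-minimal expansion of a real closed field $R$. Then $G$ is binary if and only if it is definably isomorphic, as a permutation group, to one of the following:
\begin{itemize}
\item[(a)] $A$ or $A\rtimes\{\pm1\}$ acting on $A$, where $A$ is a one-dimensional torsion-free abelian definable group;
\item[(b)] $R^n\rtimes\Or_n(R)$ acting on $R^n$, where $n\geq2$;
\item[(c)] $\Or^+_{n,1}(R)$ acting on the $n$-dimensional hyperbolic space over $R$, where $n\geq 2$.
\end{itemize}
\end{theor}

\noindent
We do not treat non-affine actions of algebraic groups over fields that are not real closed.

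The article is organized as follows. Section~\ref{prelim} fixes notation and verifies that affine orthogonal groups are binary. In Section~\ref{field} we show that, in a binary affine group, the bisector of two points is the fixed set of a single element. From an element with a maximal fixed space we then recover the field $L$ and a bilinear form. Section~\ref{mainproof} produces a reflection in every direction and proves Theorems~\ref{main} and~\ref{linear}. In Section~\ref{liesection} we prove Theorem~\ref{lie} by passing to an affine group on a tangent space. Theorem~\ref{omin} is deduced in Section~\ref{ominsection}.

\section{Preliminaries}\label{prelim}

\noindent
Groups act on the left. The stabilizer of a point $o$ is $G_o$, and the pointwise stabilizer of a set $Y$ is $G_{(Y)}$. The chain condition is equivalent to the statement that every $Y$ has a finite subset $Y_0$ with $G_{(Y_0)}=G_{(Y)}$.

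If $H$ is a group of automorphisms of an abelian group $A$, then $A\rtimes H$ denotes the group of permutations $z\mapsto hz+c$ of $A$, where $h\in H$ and $c\in A$. Two pairs $(a,b)$ and $(a',b')$ lie in the same orbit of this group exactly when $a'-b'\in H(a-b)$. For a linear map $h$ of a vector space $V$ we write
\[
V^h=\ker(1-h) \quad\text{and}\quad M_h=(1-h)V,
\]
and we call these the {\em fixed space} and the {\em moved space} of $h$. Similarly, $V^N$ is the space of vectors fixed by a group $N$.

\begin{observation}\label{obs}
(i) Regular groups are binary.\\
(ii) If $G$ is binary on $X$ and $o\in X$, then $G_o$ is binary on $X$.
\end{observation}

\noindent
For (ii), add $o$ to both tuples. The first part of the next lemma is the kind of argument on which \cite{Che16} is based.

\begin{lem}\label{swap}
Suppose that $A$ is abelian and $A\rtimes H$ is binary. Let $h\in H$.
\begin{itemize}
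\item[(i)] For every $u\in A$ some $k\in H$ interchanges $u$ and $hu$.
\item[(ii)] $A$ is the union of the subgroups $A_k=\{u: ku=hu,\ khu=u\}$ for $k\in H$. If one of these is all of $A$, then $h^2=1$.
\end{itemize}
\end{lem}

\begin{proof}
The triples $(0,u,u+hu)$ and $(0,hu,u+hu)$ are $2$-equivalent. An element which maps the first to the second belongs to $H$ and interchanges $u$ and $hu$. Part (ii) follows.
\end{proof}

A quadratic form $Q$ has the {\em polar form} $\beta(x,y)=Q(x+y)-Q(x)-Q(y)$. We call $Q$ {\em nondegenerate} if $\beta$ is, and {\em anisotropic} if $Q(w)\neq0$ for all $w\neq0$. In the anisotropic case every $w\neq 0$ defines a {\em reflection}
\[
r_w(x)=x-\frac{\beta(w,x)}{Q(w)}\,w,
\]
which preserves $Q$. The following is well known, and we recall the proof.

\begin{lem}\label{converse}
Let $Q$ be a nondegenerate anisotropic quadratic form on $V$ and let $H$ be generated by the reflections. Then $V\rtimes H$ is binary. If $V$ is finite-dimensional, then $H=\Or(V,Q)$.
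\end{lem}

\begin{proof}
Suppose that $Q(a_i-a_j)=Q(b_i-b_j)$ for all $0\leq i,j\leq m$. After translations we may assume that $a_0=b_0=0$. Suppose that $a_i=b_i$ for all $i<j$ and that $w=a_j-b_j\neq0$. From $Q(a_j)=Q(b_j)$ we get $\beta(w,a_j)=Q(w)$, so $r_wa_j=b_j$. For $i<j$, the equation $Q(a_j-a_i)=Q(b_j-a_i)$ gives $\beta(w,a_i)=0$, so $r_w$ fixes $a_i$. By induction, an element of $H$ maps every $a_i$ to $b_i$. This proves the first claim. For the second, apply the argument to a basis and its image under an element of $\Or(V,Q)$.
\end{proof}

\begin{exam}\label{hilbert}
The chain condition cannot be omitted from Theorem~\ref{main}. Let $V$ be an infinite-dimensional real inner product space and let $H$ be generated by the reflections. Then $V\rtimes H$ is binary by Lemma~\ref{converse}, and $H$ is transitive on each sphere around $0$. An $H$-invariant additive subgroup containing $v\neq0$ contains all vectors $v-r_wv$. Hence it contains a ball and equals $V$. So $V\rtimes H$ is primitive. Every finite set is fixed pointwise by some reflection, so this group fails the chain condition, whereas the groups listed in Theorem~\ref{main} satisfy it.
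\end{exam}

\section{Recovering the field and the bilinear form}\label{field}

\noindent
In this section and the next, {\bf\em $V$ is a vector space over $K$, $H\leq\GL(V)$, and $G=V\rtimes H$ is binary and satisfies the chain condition.} For $w\in V$ let
\[
B(w)=\{a\in V: a-w\in Ha\}.
\]
This is the set of all $a$ such that $(a,0)$ and $(a,w)$ lie in the same $G$-orbit, so it plays the role of the bisector of $0$ and $w$.

\begin{lem}\label{bisector}
Suppose that $w\neq0$ and $B(w)\neq\emptyset$. Then there is $s_w\in H$ such that
\[
B(w)=\{a\in V: s_wa=a-w\}.
\]
Moreover:
\begin{itemize}
\item[(i)] Any two elements of $B(w)$ differ by an element of $V^{s_w}$.
\item[(ii)] If $h\in H$ and $a-ha=w$, then $s_wa=ha$ and $V^h\subseteq V^{s_w}$.
\item[(iii)] $s_ww=-w$.
\end{itemize}
\end{lem}

\begin{proof}
If $a_1,\dots,a_m\in B(w)$, then $(a_1,\dots,a_m,0)$ and $(a_1,\dots,a_m,w)$ are $2$-equivalent. So for every finite $Y\subseteq B(w)$ there is $\gamma_Y\in G_{(Y)}$ which maps $0$ to $w$. Choose $Y$ with $G_{(Y)}=G_{(B(w))}$. For $a\in B(w)$, the element $\gamma_Y^{-1}\gamma_{Y\cup\{a\}}$ fixes $Y$ pointwise and therefore fixes $a$. Hence $\gamma_Y$ fixes $a$. Write $\gamma_Y(z)=s_wz+w$. Then $s_wa=a-w$ for all $a\in B(w)$. Conversely, every solution of this equation is in $B(w)$.

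Part (i) is now clear, and (ii) holds because $a+V^h\subseteq B(w)$. For (iii), let $a-ha=w$. Then $w-a=-ha$, so $h^{-1}(w-a)=(w-a)-w$ and $w-a\in B(w)$. Adding the equations $s_wa=a-w$ and $s_w(w-a)=-a$ gives $s_ww=-w$.
\end{proof}

\noindent
We fix one such $s_w$ for each $w$. Note that $s_w\neq1$ and $w\in M_{s_w}$.

\begin{assump}\label{irreducible}
Until the end of Section~\ref{mainproof}, $H$ is nontrivial and irreducible.
\end{assump}

\begin{defin}\label{minimal}
An element $g\in H\setminus\{1\}$ is {\em minimal} if there is no $k\in H\setminus\{1\}$ with $V^g\subsetneq V^k$.
\end{defin}

\noindent
Minimal elements exist: by the chain condition we can take $g\neq1$ with $H_{(V^g)}$ minimal under inclusion. Elements with maximal fixed sets are also a basic tool in the work of Gill and Guillot \cite{GG} on finite binary groups.

\begin{lem}\label{minimallemma}
Let $g$ be minimal and let $M=M_g$.
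\begin{itemize}
\item[(i)] $s_w=g$ for every nonzero $w\in M$. Hence $g$ acts as $-1$ on $M$, and $g^2=1$.
\item[(ii)] If $n\in H$ fixes a nonzero $u\in M$, then $n$ commutes with $g$ and fixes $M$ pointwise.
\end{itemize}
\end{lem}

\begin{proof}
(i) Write $w=a-ga$, so $a\notin V^g$. By Lemma~\ref{bisector}(ii), $g^{-1}s_w$ fixes $a$ and every element of $V^g$. By minimality it is the identity. Lemma~\ref{bisector}(iii) now gives $gw=-w$, so $(1+g)(1-g)=0$.

(ii) The element $ngn^{-1}$ is minimal and its moved space $nM$ contains $u$. By (i), $ngn^{-1}=s_u=g$, and hence $nM=M$. Suppose that $v\in M$ and $nv\neq v$. Then $w=v-nv$ is a nonzero element of $M$, so $nv=s_wv=gv=-v$. The same argument applies to $v+u$ and gives $n(v+u)=-v-u$. It follows that $u=-u$, so $K$ has characteristic $2$. But then $nv=-v=v$, a contradiction.
\end{proof}

Fix a minimal $g$, and put $M=M_g$ and $e=1-g$. Let $x\mapsto x^*$ be the anti-automorphism of the group algebra $KH$ which extends $h\mapsto h^{-1}$. As $g^2=1$, we have $e^*=e$. The next proof is a version of Gelfand's argument for the commutativity of Hecke algebras.

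\begin{lem}\label{gelfand}
For all $x,y\in KH$ we have $exe=ex^*e$ and $exeye=eyexe$ as operators on $V$.
\end{lem}

\begin{proof}
Let $h\in H$ and choose a nonzero $u\in M$. By Lemma~\ref{swap}, some $k\in H$ interchanges $u$ and $hu$. Then $n=h^{-1}k$ and $n'=kh$ both fix $u$. By Lemma~\ref{minimallemma}(ii) they commute with $e$ and fix its image pointwise, so $en=ne=e$ and $n'e=e$. From $n'=hnh$ we get $h^{-1}=nhn'^{-1}$. Hence $eh^{-1}e=ehe$, and the first identity follows by linearity. Applying it to $xey$, then to $y$ and to $x$, we get
\[
exeye=ey^*ex^*e=eyex^*e=eyexe. \qedhere
\]
\end{proof}

\begin{prop}\label{form}
The ring $L=\End_{KH}(V)$ is a field containing $K$, and $\dim_LM=1$. There is a nondegenerate, symmetric, $H$-invariant $L$-bilinear form $\beta$ on $V$.
\end{prop}

\begin{proof}
By Schur's lemma, $L$ is a division ring containing $K$, and $M$ is an $L$-subspace. Recall that $e$ maps $V$ onto $M$. So Jacobson's density theorem shows that finitely many $L$-independent vectors can be sent to any prescribed elements of $M$ by an operator $ex$ with $x\in KH$. By Lemma~\ref{gelfand}, the restrictions of these operators to $M$ commute.

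Suppose that $u_1,u_2\in M$ are $L$-independent. Choose $x$ and $y$ with $exu_1=u_2$, $eyu_1=0$ and $eyu_2=u_1$. Then $exeyu_1=0$ and $eyexu_1=u_1$, a contradiction. So $M=Lu_0$ for some $u_0\neq0$. Given $\lambda,\mu\in L$, choose $x$ and $y$ with $exu_0=\lambda u_0$ and $eyu_0=\mu u_0$. Then
\[
\mu\lambda u_0=exeyu_0=eyexu_0=\lambda\mu u_0,
\]
so $L$ is commutative.

Write $ev=\varphi(v)u_0$, where $\varphi:V\to L$ is $L$-linear and nonzero. Lemma~\ref{gelfand} gives $\varphi(hu_0)=\varphi(h^{-1}u_0)$ for all $h\in H$. Extend $*$ linearly to $LH$. Then $\varphi(xu_0)=\varphi(x^*u_0)$ for all $x\in LH$. Since $V=LHu_0$, we can try to define
\[
\beta(xu_0,yu_0)=\varphi(x^*yu_0) \qquad (x,y\in LH).
\]
The right side is symmetric in $x$ and $y$, and it depends on $y$ only through $yu_0$. So $\beta$ is well defined and symmetric. It is clearly $L$-bilinear and $H$-invariant. It is nonzero because $\beta(u_0,\cdot)=\varphi$. Its radical is $H$-invariant and therefore zero.
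\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{linear}}\label{mainproof}

\noindent
We keep the assumptions of Section~\ref{field}. {\bf\em All linear notions now refer to the field $L$, and orthogonality refers to $\beta$.} We do not yet know that $V$ is finite-dimensional. Since $\beta$ is nondegenerate, we still have $W^{\perp\perp}=W$ and $\mathrm{codim}\,W^\perp=\dim W$ for every finite-dimensional subspace $W$.

\begin{defin}
A nonzero vector $u$ is a {\em root} if $Lu$ is the moved space of some element of $H$.
\end{defin}

\noindent
By Proposition~\ref{form} there is a root. The set of roots is invariant under $H$ and under nonzero scalars. Suppose that $M_h=Lu$. Then $V^h$ is a hyperplane, so $h$ is minimal, and $h=s_u$ by Lemma~\ref{minimallemma}(i). By the invariance of $\beta$, the spaces $M_h$ and $V^h$ are orthogonal, so $V^h=u^\perp$. Thus there is a unique nonzero $Q(u)\in L$ such that
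\begin{equation}\label{reflection}
s_ux=x-\frac{\beta(u,x)}{Q(u)}\,u \qquad (x\in V).
\end{equation}
For $\lambda\neq0$ and $k\in H$ we have $s_{\lambda u}=s_u$, $s_uu=-u$ and $ks_uk^{-1}=s_{ku}$. These three equations give
\begin{equation}\label{Qrules}
Q(\lambda u)=\lambda^2Q(u),\qquad \beta(u,u)=2Q(u),\qquad Q(ku)=Q(u).
\end{equation}

\begin{lem}\label{sum}
Let $u$ and $v$ be independent roots and let $w=u+v$.
\begin{itemize}
\item[(i)] There is $a\in B(w)$ with $\beta(u,a)=Q(u)+\beta(u,v)$ and $\beta(v,a)=Q(v)$.
\item[(ii)] If $w$ is a root, then $Q(w)=Q(u)+Q(v)+\beta(u,v)$.
\item[(iii)] If $w$ is not a root, then $V^{s_w}=\langle u,v\rangle^\perp$ and $\beta(u,v)=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The functionals $\beta(u,\cdot)$ and $\beta(v,\cdot)$ are independent, so some $a$ satisfies the two equations. By \eqref{reflection}, $s_va=a-v$ and $s_u(a-v)=a-v-u$. Hence $a-s_us_va=w$ and $a\in B(w)$.

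(ii) We have $s_wa=a-w$, so \eqref{reflection} gives $Q(w)=\beta(w,a)=\beta(u,a)+\beta(v,a)$.

(iii) By Lemma~\ref{bisector}(ii), $V^{s_w}$ contains $V^{s_us_v}$. So it contains $\langle u,v\rangle^\perp$, which has codimension $2$. If $V^{s_w}$ were a hyperplane, then $M_{s_w}=Lw$ and $w$ would be a root. As $s_w\neq1$, we get $V^{s_w}=\langle u,v\rangle^\perp$. By (i) with $u$ and $v$ interchanged, there is $a'\in B(w)$ with $\beta(u,a')=Q(u)$. By Lemma~\ref{bisector}(i), $a-a'$ is orthogonal to $u$. Therefore $\beta(u,v)=0$.
\end{proof}

\noindent
What remains of the proof is contained in the following statement.

\begin{prop}\label{allroots}
Every nonzero vector is a root.
\end{prop}

\noindent
Before proving it we deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{linear}]
Lemma~\ref{converse} shows that (b) implies (a). Assume (a), and put $Q(0)=0$. By Proposition~\ref{allroots}, $Q$ is now defined on all of $V$. The identity $Q(u+v)=Q(u)+Q(v)+\beta(u,v)$ holds for independent vectors by Lemma~\ref{sum}(ii), and for dependent vectors by \eqref{Qrules}. So $Q$ is an anisotropic quadratic form with polar form $\beta$, and $s_u$ is the reflection $r_u$.

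By the chain condition there is a finite $Y\subseteq V$ with $H_{(Y)}=1$. A nonzero $u\in Y^\perp$ would give $1\neq s_u\in H_{(Y)}$. Hence $Y^\perp=0$ and $\dim_LV\leq|Y|$. By \eqref{Qrules}, $H\leq\Or(V,Q)$. Since $H$ contains all reflections, Lemma~\ref{converse} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A nontrivial abelian normal subgroup $A$ of a primitive group is regular. So $G=A\rtimes H$, and $A$ has no $H$-invariant subgroups except $0$ and $A$. In particular, multiplication by any prime is zero or bijective on $A$. Hence $A$ is a vector space over a prime field, and $H$ acts irreducibly on it. If $H=1$, then $A$ has prime order. Otherwise Theorem~\ref{linear} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{allroots}]
By Zorn's lemma there is a nonzero subspace $U$ which is maximal subject to all its nonzero elements being roots.

\medskip\noindent
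{\em Claim. Every root belongs to $U$ or to $U^\perp$.}

\medskip\noindent
Suppose that $v\notin U$ is a root and that $\beta(u_1,v)\neq0$ for some $u_1\in U$. We show that $w=u+v$ is a root for every $u\in U$. Then all nonzero elements of $U+Lv$ are roots, contradicting the maximality of $U$.

Suppose that $w$ is not a root. Then $u\neq0$, and Lemma~\ref{sum}(iii) gives $\beta(u,v)=0$ and $V^{s_w}=\langle u,v\rangle^\perp$. In particular $u\neq u_1$, so $u-u_1$ is a root in $U$. By Lemma~\ref{sum}(iii), $u_1+v$ is a root, and it lies outside $U$. These two roots are independent and their sum is $w$. Hence $V^{s_w}=\langle u-u_1,u_1+v\rangle^\perp$ as well, so
\[
\langle u,v\rangle=\langle u-u_1,\,u_1+v\rangle.
\]
Intersecting with $U$ gives $u_1\in Lu$. Then $\beta(u_1,v)=0$, a contradiction. The claim is proved.

\medskip
By irreducibility it now suffices to show that $U$ is $H$-invariant. Suppose that $u\in U$, $h\in H$ and $hu\notin U$. Put $v=-hu$ and $w=u+v$. Then $u$ and $v$ are independent roots, $w\notin U$, and $u\in B(w)$.

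Suppose that $w$ is a root. Since $s_wu=hu\neq u$, we have $\beta(w,u)\neq0$. This contradicts the claim.

Suppose that $w$ is not a root, and let $a$ be as in Lemma~\ref{sum}(i). By Lemma~\ref{bisector}(i) and Lemma~\ref{sum}(iii), $u-a$ is orthogonal to $u$, and $\beta(u,v)=0$. Therefore
\[
2Q(u)=\beta(u,u)=\beta(u,a)=Q(u),
\]
which is impossible because $Q(u)\neq0$.
\end{proof}

\begin{cor}\label{realclosed}
Let $R$ be a real closed field and let $H$ be a nontrivial irreducible subgroup of $\GL_n(R)$. If $R^n\rtimes H$ is binary, then $H$ is conjugate to $\Or_n(R)$.
\end{cor}

\begin{proof}
In Theorem~\ref{linear}, $L$ is $R$ or $R(\sqrt{-1})$. Over the second field an anisotropic form has dimension $1$. This would give $n=2$ and $H=\{\pm1\}$, which is reducible. So $L=R$, and $\pm Q$ is a sum of squares in a suitable basis.
\end{proof}

\section{Lie groups}\label{liesection}

\noindent
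This section proves Theorem~\ref{lie}. Lie groups are second countable, with any number of components. The groups in the theorem are binary. In case (b) this is Observation~\ref{obs}(i). In case (a) it is classical: as in Lemma~\ref{converse}, one moves one point at a time by the reflection in a perpendicular bisector.

{\bf\em For the rest of the section, $G$ and $X$ are as in Theorem~\ref{lie} and $G$ is binary.} Fix $o\in X$ and put $H=G_o$. Let $\mfg$ and $\mfh$ be the Lie algebras of $G$ and $H$, and let $V=T_oX=\mfg/\mfh$. Infinitesimal primitivity says that
\begin{equation}\label{primitive}
\text{no $\Ad(H)$-invariant subalgebra lies strictly between $\mfh$ and $\mfg$.}
\end{equation}
The identity component $G^\circ$ is transitive and the action is faithful. Hence $\mfh$ contains no nonzero ideal of $\mfg$, and $\Ad$ is injective on $H$. We will use the following results.

\begin{fact}\label{liefacts}
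\begin{itemize}
\item[(i)] {\rm \cite{BM}} Every automorphism of a nonzero semisimple real Lie algebra has eigenvalue $1$. (Apply the cited result to the semisimple part of the automorphism.)
\item[(ii)] {\rm \cite[\S3]{BT71}} In characteristic $0$, if a unipotent subgroup of a connected semisimple algebraic group is the unipotent radical of its normalizer, then that normalizer is parabolic.
\item[(iii)] {\rm \cite[\S9]{BT65}} The real points of a reductive $\RR$-group with no nontrivial $\RR$-split torus form a compact group.
\item[(iv)] {\rm \cite[Theorem II.3.1]{Kob}} A connected Riemannian manifold of dimension $n\geq2$ whose isometry group has dimension $n(n+1)/2$ is a Euclidean space, a sphere, a real projective space or a hyperbolic space.
\end{itemize}
\end{fact}

\begin{lem}\label{notsemisimple}
If $\mfg$ is not semisimple, then the action is one of those in Theorem~\ref{lie}.
\end{lem}

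\begin{proof}
There is a nonzero abelian ideal $\mfa$ which is invariant under $\Aut(\mfg)$. By \eqref{primitive}, $\mfg=\mfh+\mfa$. The connected subgroup $A$ with Lie algebra $\mfa$ is normal, so all its orbits are open. Hence $A$ is transitive, and therefore regular. Thus $G=A\rtimes H$, and $H$ acts faithfully on $\mfa$. It acts irreducibly, because $\mfh+\mfb$ is an invariant subalgebra whenever $\mfb\subseteq\mfa$ is an invariant subspace.

Write $A=\mfa/\Lambda$, where $\Lambda$ is discrete and $H$-invariant. If $\Lambda=0$, then either $H=1$ and $n=1$, or Corollary~\ref{realclosed} gives the Euclidean group. If $\Lambda\neq0$, then $\Lambda$ spans $\mfa$, so $H$ is countable. The subgroups $A_k$ in Lemma~\ref{swap}(ii) are closed. By Baire's theorem one of them is open, and so equals $A$. Hence $h^2=1$ for all $h\in H$. By irreducibility, $n=1$ and $H\leq\{\pm1\}$.
\end{proof}

\noindent
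{\bf\em From now on we assume that $\mfg$ is semisimple.} Whenever $H$ is compact we fix a $G$-invariant Riemannian metric on $X$.

\begin{lem}\label{fpf}
Suppose that $H$ is compact or that $\mfh=0$.
\begin{itemize}
\item[(i)] $H$ acts faithfully on $V$, and $V^N=0$ for every nontrivial normal subgroup $N$ of $H$.
\item[(ii)] If $H$ is compact, then it is binary on $V$.
\item[(iii)] There is $f\in H$ with $V^f=0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $\mfh=0$, then faithfulness is the injectivity of $\Ad$ on $H$. If $H$ is compact, it holds because an isometry fixing $o$ is determined by its differential there. In both cases $\mfg=\mfh\oplus\mfp$ for an $H$-invariant subspace $\mfp\cong V$. Now $\mfh+\mfg^N=\mfh\oplus\mfp^N$ is an $H$-invariant subalgebra, and it is proper by faithfulness. So $\mfp^N=0$ by \eqref{primitive}.

(ii) Normal coordinates identify a ball in $V$ equivariantly with a neighbourhood of $o$. Use Observation~\ref{obs}(ii) and rescale.

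(iii) We first show that for all $g,h\in H$:
\begin{equation}\label{patch}
\text{some $k\in H$ fixes $V^g+V^h$ pointwise and agrees with $g$ on $V^{g^{-1}h}$.}
\end{equation}
If $H$ is compact, let $\bar a$, $\bar b$ and $\bar c$ be bases of $V^g$, $V^h$ and $V^{g^{-1}h}$. The elements $1$, $g$ and $h$ witness that $(\bar a,\bar b,\bar c)$ and $(\bar a,\bar b,g\bar c)$ are $2$-equivalent under $H$. So \eqref{patch} follows from (ii).

If $\mfh=0$, then $H$ is countable and $V=\mfg$. The map $x(v)=\exp(v)o$ is analytic, $H$-equivariant, and injective near $0$. Let $W\subseteq V$ be a subspace. If $k\in H$ does not fix $W$ pointwise, then $\{v\in W: kx(v)=x(v)\}$ is a proper analytic subset of $W$, so it has measure zero. Hence there is a point of $x(W)$ whose stabilizer in $H$ is exactly $H_{(W)}$. Let $a$, $b$ and $c$ be such points for $V^g$, $V^h$ and $V^{g^{-1}h}$. As before, $(a,b,c)$ and $(a,b,gc)$ are $2$-equivalent under $H$. So some $k\in H$ fixes $a$ and $b$ and satisfies $g^{-1}kc=c$. This proves \eqref{patch}.

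We have $H\neq1$, since otherwise a one-dimensional subalgebra of $\mfg$ would violate \eqref{primitive}. Choose $f\in H$ with $\dim V^f$ as small as possible. Let $g$ be minimal in the sense of Definition~\ref{minimal}, and suppose that $V^f\not\subseteq V^g$. Apply \eqref{patch} with $h=f$. By minimality of $g$ we have $k=1$, so $g$ fixes $V^{g^{-1}f}$ pointwise. Then
\[
V^{g^{-1}f}\subseteq V^g\cap V^f\subsetneq V^f,
\]
contrary to the choice of $f$. So all minimal elements fix $V^f$ pointwise. They generate a nontrivial normal subgroup of $H$, and (i) gives $V^f=0$.
\end{proof}

\noindent
The curve used in the next proof is a continuous counterpart of the ``beautiful subsets'' of Gill and Spiga \cite{GS}.

\begin{lem}\label{compact}
$H$ is compact and infinite.
\end{lem}

\begin{proof}
If $\mfh=0$, then Lemma~\ref{fpf}(iii) contradicts Fact~\ref{liefacts}(i). So $\mfh\neq0$.

We claim that there is no nonzero $\eta\in\mfh$ with $\ad\,\eta$ diagonalizable over $\RR$. For such an $\eta$, the eigenspaces with nonzero eigenvalue generate a subalgebra which is a nonzero ideal of $\mfg$. Hence there is $\xi\notin\mfh$ with $[\eta,\xi]=\lambda\xi$ and $\lambda\neq0$. The curve $x(t)=\exp(t\xi)o$ is an immersion, and
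\[
\exp(s\xi)x(t)=x(s+t),\qquad \exp(s\eta)x(t)=x(e^{\lambda s}t).
\]
So all tuples $(x(t_1),\dots,x(t_m))$ with $t_1<\dots<t_m$ are $2$-equivalent, and they lie in one $G$-orbit. That orbit contains a submanifold of dimension $m$, which is impossible for $m>\dim G$. This proves the claim.

Let $N$ be the normalizer of $\mfh$ in the real algebraic group $\Aut(\mfg)$. The normalizer of $\mfh$ in $\mfg$ is a proper $H$-invariant subalgebra, so it equals $\mfh$. Thus $N$ has Lie algebra $\ad\,\mfh$. Suppose that the unipotent radical of $N$ is nontrivial, with Lie algebra $\ad\,\mathfrak{u}$. The normalizer of $\mathfrak{u}$ in $\mfg$ is $H$-invariant and contains $\mfh$. It is proper because $\mfg$ is semisimple, so it equals $\mfh$. By Fact~\ref{liefacts}(ii), $\mfh$ is a proper parabolic subalgebra of $\mfg$. Such a subalgebra contains a nonzero $\eta$ with $\ad\,\eta$ diagonalizable over $\RR$, contrary to the claim.

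So $N$ is reductive. By the claim and Fact~\ref{liefacts}(iii), it is compact. Finally, $\Ad$ maps $H$ isomorphically onto an open subgroup of $N$.
\end{proof}

\begin{prop}\label{tangent}
The affine group $V\rtimes H$ is binary on $V$.
\end{prop}

\begin{proof}
Define $B(w)\subseteq V$ as in Section~\ref{field}. Take $f\in H$ with $V^f=0$. Fix $w\in V$ and put $b=(1-f)^{-1}w$.

\medskip\noindent
{\em Step 1. For each $a\in B(w)$ there is $k\in H$ with $ka=a-w$ and $kb=b-w$.}

\medskip\noindent
Write $w=a-ha$ with $h\in H$. Choose $\xi\in\mfg$ with image $a$ in $V$, and put
\[
\sigma_t=\exp(t\xi)\,h\exp(-t\xi)\,h^{-1}.
\]
Then $\sigma_0=1$, and the curve $\sigma_to$ has velocity $w$ at $t=0$. The element $\sigma_th$ fixes $a(t)=\exp(t\xi)o$, and $a'(0)=a$. Since $1-f$ is invertible, the implicit function theorem gives a smooth curve $b(t)$ with $b(0)=o$ and $\sigma_tfb(t)=b(t)$. Differentiating gives $b'(0)=w+fb'(0)$, so $b'(0)=b$.

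Both $\sigma_th$ and $\sigma_tf$ map $o$ to $\sigma_to$. So the triples $(a(t),b(t),o)$ and $(a(t),b(t),\sigma_to)$ are $2$-equivalent. An element of $G$ mapping the first to the second has the form $\sigma_tk_t$ with $k_t\in H$, and then
\[
k_ta(t)=\sigma_t^{-1}a(t),\qquad k_tb(t)=\sigma_t^{-1}b(t).
\]
In normal coordinates $k_t$ is an orthogonal linear map, and
\[
a(t)=ta+O(t^2),\qquad \sigma_t^{-1}a(t)=t(a-w)+O(t^2).
\]
So $k_ta\to a-w$ as $t\to0$. In the same way $k_tb\to b-w$. Since $H$ is compact, we can take for $k$ a limit point of the $k_t$.

\medskip\noindent
{\em Step 2. For all $a,a'\in B(w)$ there is $k\in H$ with $ka=a-w$ and $ka'=a'-w$.}

\medskip\noindent
The element given by Step 1 fixes $a-b$ and maps $b$ to $b-w$, and there is a similar element for $a'$. Hence $(a-b,\,a'-b,\,b)$ and $(a-b,\,a'-b,\,b-w)$ are $2$-equivalent under $H$. Now apply Lemma~\ref{fpf}(ii).

\medskip\noindent
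{\em Step 3.} Let $(x_0,\dots,x_m)$ and $(y_0,\dots,y_m)$ be $2$-equivalent under $V\rtimes H$. After translations we may assume that $x_0=y_0=0$. By Lemma~\ref{fpf}(ii) it suffices to show, for given $i$ and $j$, that $(x_i,x_j)$ and $(y_i,y_j)$ lie in one $H$-orbit. After applying an element of $H$ we may assume that $x_i=y_i=c$. Put $w=x_j-y_j$. Since $y_j\in Hx_j$ and $y_j-c\in H(x_j-c)$, both $x_j$ and $x_j-c$ belong to $B(w)$. By Step 2 there is $k\in H$ with $kx_j=y_j$ and $k(x_j-c)=y_j-c$. This $k$ fixes $c$, as required.
\end{proof}

\begin{lem}\label{fullorthogonal}
$H$ is the full orthogonal group of $V$, and $n\geq2$.
\end{lem}

\begin{proof}
Let $W$ be an irreducible $H$-submodule of $V$. By Lemma~\ref{fpf}(i), $H$ acts faithfully on every nonzero submodule. An element of $V\rtimes H$ which maps some point of $W$ into $W$ belongs to $W\rtimes H$. So $W\rtimes H$ is binary on $W$ by Proposition~\ref{tangent}. By Corollary~\ref{realclosed}, restriction is an isomorphism from $H$ onto $\Or(W)$. As $H$ is infinite, $\dim W\geq2$.

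Suppose that the orthogonal complement $W'$ of $W$ is nonzero. Let $0\neq u\in W$ and $u'\in W'$, and put $w=u+u'$. The set $Z=\{h\in H:V^h=0\}$ is open and nonempty, and $(1-h)^{-1}w\in B(w)$ for $h\in Z$. Lemma~\ref{bisector} does not use irreducibility, so it gives $s_w\in H$. This element negates $u$ and $u'$, and it fixes $(1-h)^{-1}w-\frac12w$ for all $h\in Z$. Taking components in $W$, we see that $s_w$ fixes $C_hu$, where $C_h$ is the restriction to $W$ of
\[
(1-h)^{-1}-\tfrac12=\tfrac12(1+h)(1-h)^{-1}.
\]
This is the Cayley transform. So, as $h$ ranges over $Z$, the maps $C_h$ form a nonempty open set of skew-symmetric maps of $W$. The vectors $C_hu$ therefore span $u^\perp\cap W$, and $s_w$ induces the reflection $r_u$ on $W$.

Only one element of $H$ induces $r_u$ on $W$. Since $u'$ was arbitrary, that element acts as $-1$ on $W'$. The product of two different elements of this kind is nontrivial and acts trivially on $W'$. This contradicts faithfulness on $W'$. Hence $W=V$.
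\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
By Lemma~\ref{notsemisimple} we may assume that $\mfg$ is semisimple. By Lemmas~\ref{compact} and~\ref{fullorthogonal}, $G$ is a transitive group of isometries whose point stabilizer is $\Or(V)$. So it is the full isometry group, and it has dimension $n(n+1)/2$. By Fact~\ref{liefacts}(iv), it remains to exclude real projective space of dimension $n\geq2$.

Take three unit vectors in $\RR^{n+1}$ with pairwise inner products $\frac12$, and three with pairwise inner products $-\frac12$. In both cases the three lines meet pairwise at angle $\pi/3$, so the two triples of lines are $2$-equivalent. The first triple spans a space of dimension $3$ and the second spans a plane. So the action is not binary.
\end{proof}

\begin{rem}
Suppose that a Lie group acts on a manifold of positive dimension and is primitive as an abstract permutation group. Connected components and leaves of invariant foliations are blocks, so Theorem~\ref{lie} applies. Spheres have blocks of size two, and in dimension one the orbits of the rational translations or rotations are blocks. So if the group is binary, it is the isometry group of a Euclidean or hyperbolic space of dimension at least $2$.
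\end{rem}

\section{An application to o-minimal structures}\label{ominsection}

\noindent
{\bf\em In this section we work in an o-minimal expansion of a real closed field $R$}, and definability allows parameters. We recall the standard results that are needed.

\begin{fact}\label{ominfacts}
Let $G$ be a definable group.
\begin{itemize}
\item[(i)] {\rm \cite{Pil}} $G$ has the descending chain condition on definable subgroups. In particular it has a least definable subgroup $G^\circ$ of finite index. A definable subgroup of full dimension contains $G^\circ$.
\item[(ii)] {\rm \cite[\S2]{PPS}} $G$ has a Lie algebra $\mfg$ over $R$, of dimension $\dim G$, and a definable adjoint representation with kernel $C_G(G^\circ)$. Definably connected subgroups are determined by their Lie algebras. The normalizer and centralizer in $G$ of a subspace of $\mfg$ have as Lie algebras its normalizer and centralizer in $\mfg$. If $G^\circ$ has no infinite abelian normal subgroup, then $\mfg$ is semisimple.
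\item[(iii)] {\rm \cite{Str, PS}} If $G$ is abelian, then it has finitely many elements of each finite order. If $G$ is nontrivial and torsion-free, then it has a one-dimensional definable subgroup.
\item[(iv)] {\rm \cite{BS}} For every uniformly definable family of subgroups of $G$ there is $N$ such that each finite intersection of members of the family is an intersection of at most $N$ of them.
\end{itemize}
\end{fact}

\noindent
We also use that a definable subgroup of $(R^m,+)$ is an $R$-subspace. Indeed, the scalars which preserve it form a nonzero definable subgroup of $(R,+)$, and this must be $R$.

\begin{proof}[Proof of Theorem~\ref{omin}]
The listed groups are binary. For (b) this is Lemma~\ref{converse}. For (c) it follows from the real case by Tarski's transfer principle, one tuple length at a time. In (a) we need only consider $A\rtimes\{\pm1\}$. Given $2$-equivalent nonconstant tuples, we may assume that $a_0=b_0=0$ and $a_1=b_1\neq0$. Then $b_j=\pm a_j$. If $b_j=-a_j$, then $a_j-a_1=\pm(a_j+a_1)$, which forces $a_j=0$ because $A$ is torsion-free. So the tuples are equal.

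Now suppose that $G$ is binary. Its point stabilizer $H$ is a maximal definable subgroup, and every nontrivial definable normal subgroup is transitive.

\medskip\noindent
{\bf\em Case 1.} $G$ has a nontrivial definable abelian normal subgroup $A$.

\medskip\noindent
Then $G=A\rtimes H$, and $A$ has no $H$-invariant definable subgroups except $0$ and $A$. So $A=A^\circ$, and $A$ is torsion-free by Fact~\ref{ominfacts}(iii).

Suppose that $H$ is finite. One of the subgroups $A_k$ in Lemma~\ref{swap}(ii) has full dimension, so it equals $A$. Hence $h^2=1$ for all $h\in H$, and $H$ is abelian. The subgroups $\ker(1-h)$ and $\ker(1+h)$ are then $H$-invariant, and one of them is nonzero. So $H\leq\{\pm1\}$, and every subgroup of $A$ is invariant. By Fact~\ref{ominfacts}(iii), $\dim A=1$. This is (a).

Suppose that $H$ is infinite, and let $\mfa$ be the Lie algebra of $A$. For $a\in A$, the map $\Ad(a)-1$ sends $\mfg$ into $\mfa$ and $\mfa$ to $0$. So $a\mapsto\Ad(a)-1$ is a definable homomorphism from $A$ to the additive group of $\End_R(\mfg)$. It is equivariant for the action of $H$ by conjugation. Its kernel is not $A$, because $H^\circ$ acts nontrivially on $A$. Hence it is injective. Its image is an $R$-subspace on which $H$ acts linearly and irreducibly. Corollary~\ref{realclosed} gives (b).

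\medskip\noindent
{\bf\em Case 2.} $G$ has no nontrivial definable abelian normal subgroup.

\medskip\noindent
Suppose that $G^\circ$ had a nontrivial abelian normal subgroup. Its finitely many $G$-conjugates would generate a nilpotent normal subgroup of $G$, with centre $Z\neq1$. The centre of $C_G(Z)$ would be definable by Fact~\ref{ominfacts}(i), and this contradicts the case assumption. So $\mfg$ is semisimple and $Z(G^\circ)=1$. The normal subgroup $C_G(G^\circ)$ is then finite, hence intransitive, hence trivial.

We may thus regard $G$ as a subgroup of $\Aut(\mfg)$ of full dimension. It is a union of components of $\Aut(\mfg)$, so it is semialgebraic. If $\mfh=0$, then $H$ is finite. Otherwise $N_G(\mfh)=N_G(H^\circ)\neq G$, so $H=N_G(\mfh)$ by maximality. In both cases $H$ is semialgebraic.

We check \eqref{primitive}. Let $\mfm$ be an $H$-invariant subalgebra properly containing $\mfh$. Then $N_G(\mfm)$ properly contains $H$, so $\mfm$ is a $G$-invariant ideal. The centralizer in $G$ of the complementary ideal is a definable normal subgroup with Lie algebra $\mfm$. It is transitive, so $\mfg=\mfm+\mfh=\mfm$.

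Take $N$ as in Fact~\ref{ominfacts}(iv) for the point stabilizers. Consider the following two statements.
\begin{itemize}
\item Every intersection of $N+1$ point stabilizers is an intersection of $N$ of them.
\item Any two $2$-equivalent tuples of length $N+1$ lie in the same orbit.
\end{itemize}
Both hold for $G$. Together they imply, for any permutation group, that it is binary; compare the height bound in \cite[Chapter~1]{GLS}. To see this, let $\bar a$ and $\bar b$ be $2$-equivalent. Choose a set $I$ of at most $N$ indices such that fixing the $a_i$ with $i\in I$ fixes all of $\bar a$. We may assume that $a_i=b_i$ for $i\in I$. For each $j$, some element fixes these $a_i$ and maps $a_j$ to $b_j$. That element fixes $a_j$, so $a_j=b_j$.

Fix formulas in the language of ordered fields which define $\mfg$, $G$ and $H$ from a tuple of parameters. The following are first-order conditions on the parameters, and they hold in $R$:
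\begin{itemize}
\item $\mfg$ is semisimple, and $G$ is a subgroup of $\Aut(\mfg)$ of full dimension;
\item $H$ is a subgroup of $G$ of smaller dimension which meets every semialgebraic component of $G$, and the conjugates of $H$ have trivial intersection;
\item \eqref{primitive} and the two statements above hold for the action of $G$ on $G/H$.
\end{itemize}
For real parameters satisfying these conditions, Theorem~\ref{lie} applies. The group is semisimple and centreless, so it is the isometry group of a hyperbolic space. Hence, for the integer $n\geq2$ with $n(n+1)/2=\dim\mfg$, some isomorphism $\mfg\to\mathfrak{so}_{n,1}$ carries $G$ onto $\Ad(\Or^+_{n,1})$ and $H$ onto $\Ad(\Or_n)$. This conclusion is also first-order, so it holds over $R$ by transfer. Since $\Ad$ is injective on $\Or^+_{n,1}(R)$, we obtain (c).
\end{proof}

\end{document}
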